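\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\height}{ht}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}

\title[Finitely many polytopes with small corners]{Finitely many lattice
  polytopes with $\boldsymbol n$~vertices and small corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Bogart et al.\ showed that complete linear series give only finitely
  many embeddings of $\Q$-factorial toric varieties into $\P^n$, and
  that only finitely many smooth polytopes have $n$ lattice points on
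  their edges. We give a short elementary proof of both theorems, with
  explicit bounds. It rests on one estimate, which compares the edge
  vectors at adjacent vertices of a lattice polytope.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the main theorems of Bogart, Haase,
Hering, Lorenz, Nill, Paffenholz, Rote, Santos and Schenck~\cite{BHH}.
We state them first for toric varieties and then for polytopes.
Section~\ref{sec:prelim} lists the textbook facts that we use, and
Section~\ref{sec:theorems} contains the proofs. No result of~\cite{BHH}
is assumed in them.

\subsection{The results for algebraic geometers}

Toric varieties are normal and projective throughout. Embeddings are
counted up to isomorphisms of the variety and automorphisms of $\P^n$.

\begin{theorem}[{\cite[Theorem~1]{BHH}}]\label{thm:embeddings}
  For each $n$, the embeddings of $\Q$-factorial toric varieties into
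  $\P^n$ by complete linear series are finite in number.
\end{theorem}

For an ample line bundle $L$ on a toric variety, let $\ell(L)$ be the
sum of the degrees of $L$ on the torus invariant curves.

\begin{theorem}[{\cite[Theorem~2]{BHH}}]\label{thm:smooth}
  For each $n$, the smooth polarized toric varieties $(X,L)$ with
  $\ell(L)\le n$ fall into finitely many isomorphism classes.
\end{theorem}

\subsection{The results for polyhedral geometers}

Parts (a) and (b) below are the polyhedral forms of these two theorems,
and (c) is the most general version of (b) given in~\cite{BHH}.

\begin{theorem}[{\cite[Theorems~16, 3 and~20]{BHH}}]\label{thm:polytopes}
  Fix $n$ and a finite family $\mathcal F$ of pointed rational cones. Up
  to integral equivalence, there are finitely many lattice polytopes of
  each of the following kinds:
  \begin{enumerate}
  \item[(a)] simple, very ample polytopes with at most $n$ lattice points;
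  \item[(b)] smooth polytopes with at most $n$ lattice points on their
    edges;
  \item[(c)] polytopes with at most $n$ lattice points on their edges,
    whose tangent cone at every vertex is equivalent to a member of
    $\mathcal F$.
  \end{enumerate}
\end{theorem}

By duality, it makes no difference whether (c) prescribes tangent cones
or normal cones.

We deduce all three parts from one statement. The \emph{edge vectors} at
a vertex $u$ of a lattice $d$-polytope $P\subset\R^d$ are the vectors
$u'-u$, where $u'$ is a vertex adjacent to $u$. They need not be
primitive. We measure the corners of $P$ by
\[
  \delta(P):=\max|\det(w_1,\dots,w_d)|,
\]
the maximum being taken over all edge vectors $w_1,\dots,w_d$ at a
common vertex.

\begin{theorem}\label{thm:cube}
  A lattice $d$-polytope $P$ with at most $n$ vertices and
  $\delta(P)\le m$ is integrally equivalent to a polytope in the cube
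  $[-R,R]^d$, where $R=(2dnm^3)^n$. In particular, for fixed $m$ and $n$
  there are finitely many such polytopes up to integral equivalence, in
  all dimensions together.
\end{theorem}

We choose coordinates in which the edge vectors at one vertex are short,
and show that they grow by at most a bounded factor when we move to a
neighboring vertex. The reason is that consecutive edges of a lattice
polygon with small corners have nearby slopes, while the left and right
sides of the polygon must come back together at the top
(Lemma~\ref{lem:polygon}).

\subsection{Related results}

The only earlier proof of Theorem~\ref{thm:polytopes} that we know is the
one in~\cite{BHH}. It shows that there are finitely many possible
tangent cones and $2$-faces, and then counts the ways of gluing them
along each combinatorial type. For (a), the cones are controlled by an
induction on the dimension. This uses Hensley's volume bound for
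polytopes with interior lattice points~\cite{Hensley} and the finiteness
theorem of Lagarias and Ziegler~\cite{LZ}. The $2$-faces are then
controlled by Pick's formula. For (b) and (c), the normal fan of each
$2$-face is resolved and presented as an iterated blow-up, by the
classification of smooth toric surfaces, and the Hirzebruch surface at
the bottom is bounded.

The present proof uses none of these theorems, and it enumerates no
cones, polygons or combinatorial types. It does keep two ideas
from~\cite{BHH}. The first is to pass from a vertex to its neighbor
through the $2$-faces containing both \cite[Lemma~9]{BHH}. The second is
to count the lattice points of a parallelepiped by writing them as short
sums of generators \cite[Lemma~15]{BHH}. That count needs a lower bound
on the heights of the generators, which is where Hensley's theorem
entered. We obtain the bound by looking at the multiples of a single
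lattice point.

For smooth polytopes, the coefficient $\beta$ of Lemma~\ref{lem:polygon}
is a familiar quantity, up to sign and edge lengths. It is the ``edge
parameter'' in an early proof of the smooth case of (a), recorded by
Lorenz~\cite[\S2.1]{Lorenz}. There it is bounded by counting lattice
points that need not lie on edges, so that argument does not give (b).
It is also the ``line Chern number'' of Konstantis, Sabatini and
Zoller~\cite{KSZ}. They bound it for positive monotone GKM$_3$ spaces,
using convexity of the $2$-faces, and deduce that a smooth
\emph{reflexive} polytope with a given number of vertices fits in an
explicit cube. The use of a triangular normal form to place a lattice
polytope in a cube goes back at least to~\cite{LZ}.

We do not revisit the classification of small smooth $3$-polytopes
in~\cite{BHH}, which Haase and Huang~\cite{HH} have extended to $50$
lattice points.

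\section{Lattice polytopes and toric varieties}\label{sec:prelim}

\subsection{Lattice polytopes}\label{sec:polytopes}

A \emph{lattice $d$-polytope} is a $d$-dimensional polytope in $\R^d$
with vertices in $\Z^d$. We ignore the trivial case $d=0$. A face is
regarded as a lattice polytope in the lattice of its own affine span.
Two lattice $d$-polytopes are \emph{integrally equivalent} if an affine
automorphism of $\Z^d$ takes one to the other. This does not change
$\delta$.

The graph of a polytope $P$ is connected. The edge vectors at a vertex
$u$ generate the \emph{tangent cone} $T_uP=\R_{\ge0}(P-u)$, so they
span $\R^d$; see~\cite[Lecture~3]{Ziegler}. We also need the following
consequence.
\begin{itemize}
\item[(S)] If $uu'$ is an edge of $P$, then $\R^d$ is spanned by $u-u'$
  together with the edge vectors at $u'$ of the $2$-faces that contain
  $uu'$.
\end{itemize}
Indeed, the edges and $2$-faces at $u'$ correspond to the vertices and
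edges of the vertex figure at $u'$ \cite[\S2.1]{Ziegler}, and the vertex
figure is affinely spanned by any one vertex and its neighbors.

We call $P$ \emph{simple} if there are exactly $d$ edge vectors at each
vertex, and \emph{smooth} if at each vertex they are multiples of the
vectors of a lattice basis. We call $P$ \emph{very ample} if, for each
vertex $u$, every lattice point of $T_uP$ is a sum of lattice points of
$P-u$.

\subsection{Line bundles}\label{sec:dictionary}

A toric variety $X$ with an ample line bundle $L$ is given by a lattice
polytope $P$, and integrally equivalent polytopes give isomorphic pairs
$(X,L)$. The lattice points of $P$ index a basis of $H^0(X,L)$. The
variety $X$ is $\Q$-factorial if and only if $P$ is simple, and smooth
if and only if $P$ is smooth. The bundle $L$ is very ample if and only
if $P$ is. The invariant curves correspond to the edges of $P$, and the
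degree of $L$ on such a curve is the lattice length of the edge.
See~\cite[Chapters~2, 4 and~6]{CLS}.

\subsection{Determinants and boxes}\label{sec:boxes}

The \emph{box} of linearly independent vectors $w_1,\dots,w_k\in\Z^d$ is
the set $\{\sum t_iw_i : 0\le t_i<1\}$. It contains exactly
$|\det(w_1,\dots,w_k)|$ lattice points, where the determinant is taken
in the lattice of the linear span. Independent edge vectors at a vertex
of a face $F$ of $P$ extend to a basis of $\R^d$ consisting of edge
vectors of $P$ at that vertex, and this only enlarges the box. Hence
\begin{equation}\label{eq:faces}
  \delta(F)\le\delta(P)\qquad\text{for every face $F$ with $\dim F\ge1$.}
\end{equation}
In particular, every edge has lattice length at most $\delta(P)$.

Finally, we use the Hermite normal form~\cite[\S4.1]{Schrijver}. For a
nonsingular integer $d\times d$ matrix $B$ there is a
$U\in\mathrm{GL}_d(\Z)$ such that $UB$ is triangular and nonnegative,
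with the largest entry of each column on the diagonal. All entries of
$UB$ then lie between $0$ and $|\det B|$.

\section{Finiteness theorems}\label{sec:theorems}

We prove Theorem~\ref{thm:cube} in Section~\ref{sec:corners}. It then
remains to bound $\delta(P)$, which we do for simple, very ample
polytopes in Section~\ref{sec:veryample} and for polytopes with
prescribed tangent cones in Section~\ref{sec:edges}.

\subsection{Few polytopes with $n$ vertices and small corners}
\label{sec:corners}

\begin{lemma}\label{lem:polygon}
  Let $Q$ be a lattice polygon with at most $n$ vertices and
  $\delta(Q)\le m$. Let $uu'$ be an edge of $Q$, let $e=u'-u$, and let
  $w$ and $w'$ be the other edge vectors at $u$ and at $u'$. Then
  \[
    w'=\alpha w+\beta e\qquad\text{with}\quad
    |\alpha|\le m,\quad |\beta|\le nm^2 .
  \]
\end{lemma}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=.75]
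    \fill[black!12] (0,0)--(2,0)--(4,1)--(5,3)--(4,4)--(1,4)--(-1,2)--cycle;
    \foreach \x in {-1,...,5} \foreach \y in {0,...,4}
      \fill[black!45] (\x,\y) circle (1.3pt);
    \draw (0,0)--(2,0)--(4,1)--(5,3)--(4,4)--(1,4)--(-1,2)--cycle;
    \draw[very thick,-latex] (0,0)--(2,0) node[midway,below] {$e$};
    \draw[very thick,-latex] (0,0)--(-1,2) node[pos=.35,left] {$w$};
    \draw[very thick,-latex] (2,0)--(4,1) node[pos=.6,below right] {$w'$};
    \draw[dashed] (-0.5,2.5)--(4.75,2.5) node[pos=.57,above] {$\lambda(t)$};
    \node[below left] at (0,0) {$u$};
    \node[below] at (2.1,0) {$u'$};
    \node[right] at (5.5,0) {$y=0$};
    \node[right] at (5.5,2.5) {$y=t$};
    \node[right] at (5.5,4) {$y=H$};
  \end{tikzpicture}
  \caption{The chord length $\lambda(t)$ in the proof of
    Lemma~\ref{lem:polygon}.}
  \label{fig:chord}
\end{figure}

\begin{proof}
  Choose lattice coordinates in which $u=(0,0)$, $e=(k,0)$ with $k\ge1$,
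  and $Q$ lies in the upper half plane. Let $H\ge1$ be the largest
  $y$-coordinate on $Q$; see Figure~\ref{fig:chord}. Call $x/y$ the
  \emph{slant} of a non-horizontal edge with edge vector $(x,y)$. The
  slants of two such edges that share a vertex differ by
  \begin{equation}\label{eq:slant}
    \left|\frac{x_1}{y_1}-\frac{x_2}{y_2}\right|
    =\frac{|x_1y_2-x_2y_1|}{|y_1y_2|}\le m,
  \end{equation}
  because $y_1$ and $y_2$ are nonzero integers.

  For $0\le t\le H$, let $\lambda(t)$ be the length of the chord
  $Q\cap\{y=t\}$. This function is continuous and piecewise linear. Its
  derivative is the slant of the right boundary minus the slant of the
  left boundary. Writing $w=(p,q)$ and $w'=(p',q')$, the derivative
  starts with the value
  \[
    \sigma:=p'/q'-p/q .
  \]
  By~\eqref{eq:slant}, each vertex with $0<y<H$ changes it by at most
  $m$. So the derivative stays within $(n-2)m$ of $\sigma$, and the same
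  is true of its average $(\lambda(H)-\lambda(0))/H$. The top and the
  bottom of $Q$ are edges or vertices, so $\lambda(H)$ and $\lambda(0)$
  lie in $[0,m]$ by~\eqref{eq:faces}. The average therefore has absolute
  value at most $m$, and $|\sigma|\le nm$.

  Since $kq=\det(e,w)$ and $kq'=\det(e,w')$ are at most $m$, we have
  $1\le q,q'\le m$. The lemma now follows from the identity
  \[
    w'=\frac{q'}{q}\,w+\frac{q'\sigma}{k}\,e . \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
  We use the maximum norm on $\R^d$ and put $C=2dnm^3$. Call a vertex
  \emph{$r$-short} if its edge vectors include a basis of $\R^d$ whose
  members have norm at most $r$.

  Let $u$ be $r$-short. By Cramer's rule, each coordinate of an edge
  vector at $u$ with respect to this basis is a quotient of two integer
  determinants of edge vectors at $u$. It thus has absolute value at
  most $m$. So \emph{every} edge vector at $u$ has norm at most $dmr$.

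  Now let $u'$ be adjacent to $u$. By~\eqref{eq:faces},
  Lemma~\ref{lem:polygon} applies to each $2$-face containing $uu'$.
  Hence $u-u'$ and the edge vectors of these faces at $u'$ all have norm
  at most
  \[
    (m+nm^2)\,dmr\le Cr .
  \]
  These vectors span $\R^d$ by (S), so $u'$ is $Cr$-short.

  Translate one vertex of $P$ to the origin, and bring the matrix whose
  columns are $d$ independent edge vectors there into Hermite normal
  form. The origin is then an $m$-short vertex. Every vertex is reached
  from it by a path with at most $n-1$ edges. After $j$ steps the path
  is at an $mC^j$-short vertex, so the next step has norm at most
  $dm^2C^j\le C^{j+1}$. Every vertex therefore has norm at most
  $C+C^2+\dots+C^{n-1}\le C^n=R$.

  Finiteness follows because $d<n$ and a cube contains finitely many
  lattice points.
\end{proof}

\begin{example}\label{ex:needed}
  Both hypotheses of Theorem~\ref{thm:cube} are needed. The segment
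  $[0,k]$ has two vertices and $\delta=k$. The smooth $n$-gons
  of~\cite[Example~28]{BHH} have edges of lattice length one, hence
  $\delta=1$, and their area grows exponentially in $n$. They also show
  that $R$ must be at least exponential in $n$.
\end{example}

\subsection{Simple and very ample polytopes}\label{sec:veryample}

\begin{lemma}\label{lem:veryample}
  A simple, very ample lattice $d$-polytope $P$ with at most $n$ lattice
  points has $\delta(P)\le(dn)^n$.
\end{lemma}

\begin{proof}
  Translate any given vertex to the origin, and let $w_1,\dots,w_d$ be
  its edge vectors. Define the \emph{height} to be the linear function
  with $\height(w_i)=1$ for all $i$. The points of $T_0P$ of height at
  most $1$ form the simplex $\conv(0,w_1,\dots,w_d)$, which is contained
  in $P$.

  Let $A$ be the set of nonzero lattice points of $P$, and let $a\in A$.
  The $n+1$ points $0,a,2a,\dots,na$ lie in $T_0P$, but they cannot all
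  lie in $P$. So one of them has height greater than $1$, and
  $\height(a)>1/n$.

  A lattice point in the box of $w_1,\dots,w_d$ has height less than
  $d$. As $P$ is very ample, it can be written as $\sum_{a\in A}c_aa$
  with nonnegative integers $c_a$. Comparing heights gives $c_a<dn$ for
  all $a$. So the box has at most $(dn)^{|A|}$ lattice points, and
  $|\det(w_1,\dots,w_d)|\le(dn)^n$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:polytopes}(a)
  and~\ref{thm:embeddings}]
  A polytope as in (a) has at most $n$ vertices and dimension $d<n$. By
  Lemma~\ref{lem:veryample}, Theorem~\ref{thm:cube} applies with
  $m=n^{2n}$. This proves (a).

  An embedding as in Theorem~\ref{thm:embeddings} is determined by a
  pair $(X,L)$ with $X$ $\Q$-factorial, $L$ very ample and
  $h^0(X,L)=n+1$. By Section~\ref{sec:dictionary}, this pair is
  determined by the equivalence class of a simple, very ample polytope
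  with $n+1$ lattice points. Now apply (a).
\end{proof}

\subsection{Polytopes with few lattice points on their edges}
\label{sec:edges}

\begin{proof}[Proof of Theorems~\ref{thm:polytopes}(b),\,(c)
  and~\ref{thm:smooth}]
  A polytope $P$ as in (b) or (c) has at most $n$ vertices and dimension
  $d<n$. The determinant of any $d$ primitive ray generators of one of
  its tangent cones has absolute value at most $\mu$, where $\mu=1$ in
  (b), and $\mu$ depends only on $\mathcal F$ in (c). Each edge vector
  is such a generator multiplied by a positive integer less than $n$.
  Hence $\delta(P)\le\mu n^d\le\mu n^n$, and Theorem~\ref{thm:cube}
  applies.

  If $\ell(L)\le n$, then the graph of the corresponding polytope is a
  connected union of at most $n$ primitive segments, so it contains at
  most $n+1$ lattice points. Thus (b) implies Theorem~\ref{thm:smooth}.
\end{proof}

In~\cite[Corollary~21]{BHH} it is deduced from finiteness that the number
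of lattice points on the edges of a smooth polytope bounds the total
number, and the authors remark that they know no more direct argument.
The proof above gives an explicit bound.

\begin{corollary}\label{cor:explicit}
  A smooth $d$-polytope with at most $n$ lattice points on its edges has
  at most $\bigl(2n^{3(d+1)n}+1\bigr)^d$ lattice points.
\end{corollary}

\begin{proof}
  Take $m=n^d$ in Theorem~\ref{thm:cube}. Since $2d\le 2(n-1)\le n^2$,
  we get $R\le n^{3(d+1)n}$.
\end{proof}

For fixed $d$ this bound is $2^{O(n\log n)}$. For $d=2$, the
classification of smooth toric surfaces gives the better bound
$2^{O(n)}$ \cite[Theorem~26]{BHH}.

\end{document}
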